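\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MCG}{MCG}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the Bridgeland--Smith correspondence}
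\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof that moduli spaces of meromorphic quadratic differentials with simple zeroes are spaces of stability conditions on the CY$_3$ categories of triangulated surfaces. It covers closed and punctured surfaces. The two spaces are compared using shear coordinates, and the locus of finite-area differentials is filled in by a Hartogs theorem for stability conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland and Smith \cite{BS} identified certain spaces of stability conditions with moduli spaces of quadratic differentials. In this paper we prove their theorem by a shorter route. We need no stratification of the moduli space by trajectory type, no classification of stable objects, and no degenerations of Riemann surfaces.

We begin by describing the two spaces and stating the theorem, and then compare our argument with the earlier ones. The ground field of our categories is algebraically closed, and $\bH\subset\C$ is the open upper half-plane.

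\subsection{Quadratic differentials}

Let $(\bS,\bM)$ be a compact connected oriented surface with a finite set of marked points meeting every boundary component. Let $\bP\subset\bM$ be the set of interior marked points, or punctures. Until Section \ref{exceptional} we assume that $(\bS,\bM)$ is \emph{amenable} in the sense of \cite{BS}:
\begin{itemize}
\item if $\bS$ is closed then $|\bM|\geq2$, and $|\bM|\geq6$ in genus zero;
\item otherwise $(\bS,\bM)$ is not an unpunctured $c$-gon with $c\leq4$, a once-punctured $c$-gon with $c\in\{1,2,4\}$, a twice-punctured digon, or an unpunctured annulus with two marked points.
\end{itemize}

Consider a meromorphic quadratic differential $\phi$ with simple zeroes on a compact Riemann surface $\Sigma$. Take the real blow-up of $\Sigma$ at each pole of order $c+2\geq3$, and mark the $c$ asymptotic horizontal directions there. Regard the poles of order $1$ or $2$ as punctures. A \emph{marking} of $\phi$ is an isotopy class of oriented identifications of the result with $(\bS,\bM)$.

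We measure lengths and periods using $2\sqrt\phi$. The residue $s_p=\oint_p2\sqrt\phi$ at a double pole $p$ is defined up to sign, and we put $s_p=0$ at a simple pole. A \emph{signing} is a choice of these signs.

Marked signed differentials form a complex manifold $X$. By Riemann--Roch, its dimension is the number $n$ of arcs in an ideal triangulation of $(\bS,\bM)$, and $(s_p)\colon X\to\C^{\bP}$ is a submersion. The group
\[G=\MCG(\bS,\bM)\ltimes\Z_2^{\bP}\]
acts by changing markings and signs. The orbifold $\Quad_\heartsuit(\bS,\bM)$ of \cite{BS} is $X/G$.

\subsection{Triangulations and quivers}\label{tri}

In an ideal triangulation $T$, a puncture of valency one lies inside a self-folded triangle, whose sides we call the \emph{loop} and the \emph{radius}. A \emph{tagged triangulation} $\tau$ is represented by a pair $(T,\epsilon)$ with $\epsilon\colon\bP\to\{\pm1\}$. Reversing $\epsilon(p)$ at a puncture of valency one, while exchanging the names of its loop and radius, does not change $\tau$. These two arcs of $\tau$ are called \emph{plain} and \emph{notched}; the plain one is the radius when $\epsilon(p)=1$.

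The quiver $Q(\tau)$ has the arcs as vertices. In each triangle which is not self-folded, draw an arrow $e\to f$ whenever the arc $f$ follows the arc $e$ anticlockwise. Here the loop of a self-folded triangle stands both for itself and for its radius. Then cancel oriented $2$-cycles; these arise exactly from punctures of valency two. Let $n_{ef}$ be the number of remaining arrows $e\to f$.

By \cite[\S\S7, 9]{FST}, each arc of $\tau$ has a unique flip, flips induce quiver mutations, and any two tagged triangulations are joined by flips. The group $G$ acts on tagged triangulations compatibly with flips and quivers.

Labardini-Fragoso \cite{LF1,LF4} defined a potential $W(\tau)$ on $Q(\tau)$. Let $\D(\tau)$ be the category of objects with finite-dimensional cohomology in the derived category of the complete Ginzburg algebra. It has a standard finite-length heart, with simple objects $S_e$ indexed by the arcs. We use the convention $\dim\Ext^1(S_e,S_f)=n_{ef}$. The opposite one amounts to reflecting $\bS$, and makes no difference to the theorem.

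\subsection{The theorem}

Fix $\tau_0$ and put $\D=\D(\tau_0)$. Let $\Stab_\triangle(\D)$ be the component of the space of stability conditions containing those with the standard heart. Let $\mathcal Aut_\triangle(\D)$ be the group of autoequivalences preserving this component, modulo those acting trivially on it.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{BS}}]\label{main}
For every amenable $(\bS,\bM)$ there is an isomorphism of complex orbifolds
\[\Quad_\heartsuit(\bS,\bM)\cong\Stab_\triangle(\D)/\mathcal Aut_\triangle(\D).\]
\end{thm}

The isomorphism takes periods to central charges. The modified statements which \cite{BS} give for six small surfaces are discussed in Section \ref{exceptional}.

\subsection{Earlier proofs and the present one}

Both spaces contain a dense union of cells $\bH^n$, indexed by triangulations on one side and by hearts on the other. This idea is due to Gaiotto, Moore and Neitzke \cite{GMN} and to \cite{BS}, and we use the cell coordinates of \cite{BS}. The difficulty is to extend the identification beyond the cells.

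In \cite{BS} this is done by induction over a stratification, using a classification of configurations of saddle trajectories. Surjectivity is then deduced from a description of the stable objects and a limiting argument in the Deligne--Mumford compactification. For unpunctured surfaces with boundary, King and Qiu \cite{KQ} refined the theorem, and Barbieri, M\"oller, Qiu and So \cite{BMQS} removed the classification from the inductive step. Christ, Haiden and Qiu \cite{CHQ} follow the same plan in great generality, but when there are double poles their category differs from $\D$, and zeroes do not collide with these poles. The results of \cite{HKK,Hai} also concern other categories.

Our proof has three steps.
\begin{enumerate}
\item Every differential of infinite area can be rotated into a cell, so it suffices to compare the transition maps between rotated cells. On both sides these are given by the rule for transforming shear coordinates under flips (Proposition \ref{rotate}).
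\item A cell allows arbitrary changes of the real parts of the periods, and a cell turned through a right angle allows arbitrary changes of the imaginary parts. Doing one after the other reaches a limit point of the image. The main obstruction is excluded because it would give the limit a stabiliser acting with infinite image on $K(\D)$ (Proposition \ref{onto}).
\item For closed surfaces, a submanifold of codimension $|\bM|\geq2$ remains on each side. We extend across it by Hartogs' theorem, which we prove for maps into any space of stability conditions (Theorem \ref{hartogs}).
\end{enumerate}

Several ingredients have precedents. For relations between shear coordinates, cluster fans and stability conditions see \cite{FT,Yu,Al,BR}. From Bayer \cite{Ba} we borrow the device of varying real and imaginary parts separately, and that of passing a failure of the support property to a Jordan--H\"older factor (see also \cite[Appendix A]{BMS}). We have not found Theorem \ref{hartogs} in the literature.

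No result of \cite{BS} is used. Like that paper, we rely on Strebel's book \cite{St}, on the foundations of stability conditions, and on the compatibility of flips, mutations and tilts \cite{FST,LF4,KY}. We also quote the flip rule for shear coordinates \cite{FT} and the fact that Teichm\"uller space is Stein \cite{BE}. The count of stable objects in \cite[Theorem 1.4]{BS} is not reproved here.

\subsection{Structure of the paper}

Section \ref{geom} treats the geometry of differentials. Sections \ref{stab} and \ref{cat} treat stability conditions and the category $\D$. The two sides are compared in Section \ref{compare}, and the proof is completed in Section \ref{finish}.

\section{Cells of quadratic differentials}\label{geom}

In this section we construct the cells in $X$ and compute how they overlap after rotation.

\subsection{Trajectories}

The \emph{finite critical points} of $\phi$ are its zeroes and simple poles. Three horizontal trajectories leave each zero, and one leaves each simple pole. Call a pole \emph{attracting} if it has order at least three, or is a double pole with $s_p\notin\R$. A trajectory is a \emph{saddle trajectory} if both ends tend to finite critical points, \emph{generic} if both tend to attracting poles, and \emph{separating} if it has one end of each kind. We use the following classical facts \cite[\S\S6--11]{St}.
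\begin{itemize}
\item[(T1)] The critical points and the saddle and separating trajectories cut $\Sigma$ into finitely many domains. These are strips and half-planes, swept out by generic trajectories; cylinders of finite height; half-infinite cylinders around double poles with real residue; and spiral domains. Only strips and half-planes adjoin attracting poles or separating trajectories.
\item[(T2)] The property that a half-trajectory tends to an attracting pole, with given asymptotic direction if the order is at least three, persists under small changes of its regular initial point and of $\phi$. This is seen from the normal forms at the poles.
\item[(T3)] Straight segments joining finite critical points have only countably many directions.
\end{itemize}

Following \cite{BS}, let $\Sigma_+$ be a subsurface collecting the unbounded domains; we take it to be the closure of the strips and half-planes. Its boundary consists of saddle trajectories. At a zero, either none or two of the three prongs separate $\Sigma_+$ from its complement, and the prong at a simple pole never does. So $\partial\Sigma_+$ is a disjoint union of simple closed curves, with angles $\pi$ and $2\pi$ on the two sides of each zero.

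Let $t\in\R$ act on $X$ by $\phi\mapsto e^{-2\pi it}\phi$ and $s_p\mapsto e^{-\pi it}s_p$, carrying the marking along continuously. This commutes with $G$ and multiplies periods by $e^{-\pi it}$. Let $X^\circ\subset X$ consist of the differentials with a pole of order at least two. Thus $X^\circ=X$ unless $\bS$ is closed, in which case its complement is the submanifold where all $s_p$ vanish.

\subsection{Coordinates on cells}

\begin{defn}
A point $x\in X$ is \emph{cellular} if it has an attracting pole, and each of its saddle trajectories is closed and is the whole boundary of a half-infinite cylinder.
\end{defn}

By (T3), if $x\in X^\circ$ then for all but countably many $t$ the point $t\cdot x$ has no saddle trajectories, and so is cellular.

Let $x$ be cellular. The complement of $\Sigma_+$ then consists of half-infinite cylinders. Cut along one generic trajectory in each strip and half-plane; those in the half-planes represent the boundary segments of $\bS$. We obtain triangles, each containing one zero, and once-punctured monogons, each containing either a simple pole, or a zero with a closed saddle trajectory. Adding a radius to each monogon gives an ideal triangulation $T$.

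For an arc $e$ coming from a strip, let $w_e\in\bH$ be the period of the segment joining the finite critical points on its two sides. If one side contains a closed saddle trajectory there are two such segments, and we take the period with smaller real part. For an added radius $f$, let $w_f\geq0$ be the length of the closed saddle trajectory, or zero for a simple pole. Integrating around a puncture gives
\begin{equation}\label{res}
\epsilon(p)\,s_p=\sum_{\text{ends of arcs $e$ at $p$}}w_e
\end{equation}
for a sign $\epsilon(p)$. This sign is unique unless $s_p=0$, in which case $p$ has valency one. We obtain a tagged triangulation $\tau$, and we write $U_\tau$ for the set of cellular points giving $\tau$. Define
\[z_f=w_e+w_f\ \text{ if $f$ is a radius with loop $e$},\qquad z_e=w_e\ \text{ otherwise}.\]
At a puncture of valency one, the coordinates $z_+,z_-$ of the plain and notched arcs satisfy
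\begin{equation}\label{twin}
z_+-z_-=s_p.
\end{equation}
In particular $z^\tau=(z_e)\colon U_\tau\to\bH^\tau$ is well defined. These maps are $G$-equivariant.

\begin{prop}\label{cell}
The set $U_\tau$ is open, and $z^\tau\colon U_\tau\to\bH^\tau$ is biholomorphic.
\end{prop}

\begin{proof}
Let $x\in U_\tau$. By (T2), the generic trajectories representing the boundary segments and the arcs other than radii persist for $x'$ near $x$. They cut the surface into triangles containing one zero, and monogons containing either a simple pole, or a zero and a double pole. A saddle trajectory of $x'$ lies in one piece, so it is closed and bounds a disc there. By Gauss--Bonnet the disc contains the double pole and has interior angle $\pi$, so it is a half-infinite cylinder. Hence $x'$ is cellular, with the same $T$. The signs at punctures of valency at least two are those of $\Im s_p\neq0$, so $x'\in U_\tau$.

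If $e$ is not a side of a self-folded triangle, then $z_e$ is the period of a path joining the zeroes in the two adjacent triangles, and so is holomorphic. For a self-folded triangle, $z_++z_-=2w_e+w_f$ is the period of a path which starts at the zero just outside the monogon, passes once around all the critical points inside, and returns. This path stays away from the points which may collide. Together with \eqref{twin} this shows that $z_\pm$ are holomorphic.

We next show that $z^\tau$ is bijective. Take $z\in\bH^\tau$. At a puncture of valency one, the condition $w_f=\epsilon(p)(z_+-z_-)\in\bH\cup\R_{\geq0}$ determines $w_f$, and determines $\epsilon(p)$ unless $w_f=0$. So $z$ determines all the $w_e$. Take a strip with marked boundary points $0$ and $w_e$ for each arc with $w_e\in\bH$, and a half-plane with one marked boundary point for each boundary segment. Glue their boundary rays isometrically, three around each triangle. For a radius with $w_f\geq0$, instead mark off a segment of length $w_f$ on the inner side of the strip of the loop, identify the two complementary rays, and attach a half-infinite cylinder along the segment if $w_f>0$.

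Each end of this flat surface is a half-infinite cylinder, or a cycle of $c$ half-planes with half-strips between them. These are the flat models for poles of order $2$ and $c+2$ (see \cite[\S\S6--7]{St}, \cite[\S2]{HKK}). The triangulation supplies a marking and \eqref{res} a signing. We get a point of $U_\tau$ with coordinates $z$, and every such point decomposes in this way.

Finally, a holomorphic bijection of $n$-dimensional complex manifolds is biholomorphic.
\end{proof}

In these coordinates the $\R$-action is $z\mapsto e^{-\pi it}z$, for as long as the orbit stays in $\bH^\tau$.

\subsection{Shear coordinates}

We recall a construction from \cite[\S\S12--13]{FT}. Our laminations $L$ consist of finitely many disjoint simple curves with positive weights. Each end of a curve lies on $\partial\bS\setminus\bM$ or spirals into a puncture.

A curve in minimal position with respect to $T$ turns left or right in each triangle, according to the side on which it cuts off a corner. Count a crossing of an arc $e$ as $+1$ if the turns before and after are left then right, as $-1$ if they are right then left, and as $0$ otherwise. Let $\bar b_e(L)$ be the weighted total. For $\tau=(T,1)$ the \emph{shear coordinates} $b^\tau(L)\in\R^\tau$ are
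\[b_f=\bar b_e+\bar b_f\ \text{ if $f$ is a radius with loop $e$},\qquad b_e=\bar b_e\ \text{ otherwise}.\]
For $\tau=(T,\epsilon)$, first reverse the spirals at the punctures with $\epsilon(p)=-1$.

In \cite{FT}, $b_f$ is defined as $\bar b_e$ of the lamination with the spirals at the enclosed puncture reversed. This is the same number: reversing an end switches its turn after the last crossing of $e$, which changes $\bar b_e$ by the contribution of that end to $\bar b_f$.

By \cite[Theorem 13.5]{FT}, read with our orientation conventions, flipping $\tau$ at $e$ changes $\theta=b^\tau(L)$ by the rule
\begin{equation}\label{trop}
\theta_e\mapsto-\theta_e,\qquad
\theta_f\mapsto\begin{cases}\theta_f+n_{ef}\,\theta_e&\text{if }\theta_e\geq0,\\ \theta_f+n_{fe}\,\theta_e&\text{if }\theta_e\leq0,\end{cases}\qquad(f\neq e).
\end{equation}
The case of real weights follows from the integral one by homogeneity and continuity.

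\begin{prop}\label{shear}
Let $0<t<1$ and put $\lambda(w)=\Im(e^{-\pi it}w)$. Suppose $x\in U_\tau$ and $t\cdot x\in U_{\tau'}$. Then applying \eqref{trop} along any sequence of flips from $\tau'$ to $\tau$ takes the vector $\Im z^{\tau'}(t\cdot x)$ to the vector $\lambda(z^\tau(x))$.
\end{prop}

\begin{proof}
By continuity we may assume that all $\Im s_p$ and $\lambda(s_p)$ are nonzero at $x$. Then all arcs of the signed triangulations $(T,\epsilon)$ of $x$ and $(T',\epsilon')$ of $t\cdot x$ come from strips, and $\epsilon'(p)$ is the sign of $\lambda(s_p)$.

The trajectories of $t\cdot x$ are the lines on $x$ at angle $\pi t$ to the horizontal. At $\partial\bS$ their ends are displaced from the marked points, in a fixed sense, into the adjacent segments. Near a puncture with $\Im s_p>0$ they wind across the horizontal trajectories, in one sense if $\lambda(s_p)>0$ and in the other if $\lambda(s_p)<0$. Call these senses $+1$ and $-1$.

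Define a lamination $L(x)$ by weighting each arc of $T'$ by the height of its strip, displacing its boundary ends as above, and making it spiral in the sense $\epsilon'(p)$ at each puncture $p$. It depends only on $\tau'$ and $\Im z^{\tau'}(t\cdot x)$. We claim that
\begin{equation}\label{dict}
b^\tau(L(x))=\lambda(z^\tau(x)).
\end{equation}
Both sides are equivariant under changes of signing, so we may assume $\epsilon=1$. Then $L(x)$ is represented by the lines at angle $\pi t$, with their transverse measure. Consider such a line crossing the strip of $e\in T$ upwards. It turns left then right exactly when it has the zero at $0$ on its right and the zero at $w_e$ on its left, and right then left in the opposite case. The signed measure of these lines is $\lambda(w_e)$. So $\bar b_e=\lambda(w_e)$, which gives \eqref{dict}.

Now define $\tilde x$ by adding large generic positive reals to the coordinates of $t\cdot x\in U_{\tau'}$ and rotating back by $-t$. Then $L(\tilde x)=L(x)$. The new coordinates have small arguments, so this rotation stays in $U_{\tau'}$. Applying \eqref{dict} to $\tilde x$ gives
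\[b^{\tau'}(L(x))=\lambda(z^{\tau'}(\tilde x))=\Im z^{\tau'}(t\cdot x).\]
The two vectors are therefore shear coordinates of a single lamination.
\end{proof}

\section{Stability conditions and Hartogs' theorem}\label{stab}

In this section $\D$ can be any triangulated category with $\Gamma=K(\D)\cong\Z^n$. We fix a Euclidean norm on $\Gamma\otimes\R$.

\subsection{Background}

Our reference is \cite{B1}. A stability condition $\sigma=(Z,\cP)$ is determined by $Z$ and its heart $\cP(0,1]$. We impose the support property: for some \emph{support constant} $C$, all semistable objects satisfy $\|E\|\leq C|Z(E)|$. So semistable objects of bounded mass have only finitely many classes. The group $\R$ acts by $t\cdot\sigma=(e^{-\pi it}Z,\cP(\,\cdot+t))$, commuting with autoequivalences. We need the following facts.
\begin{itemize}
\item[(S1)] The extreme phases and the logarithm of the mass of a nonzero object vary continuously with $\sigma$, uniformly in the object. Hence semistability is a closed condition. On a compact set there is a common support constant and a positive lower bound for masses.
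\item[(S2)] The map $\sigma\mapsto Z\in\Hom(\Gamma,\C)$ is a local isomorphism from a Hausdorff complex manifold. Thus two lifts of a map from a connected space agree if they agree at one point. There is a section through $\sigma$ over the ball of radius $1/C$ about $Z$, by \cite[Theorem 1.2]{Ba} applied to the form $C^2|Z|^2-\|\cdot\|^2$.
\item[(S3)] Let $\A$ be a finite-length heart. The stability conditions with heart $\A$ and with $Z(S)\in\bH$ for all simple $S$ form an open set $U_\A\cong\bH^n$, on which these simples are stable. Suppose that the tilts $\mu_S^+\A\ni S[-1]$ and $\mu_S^-\A\ni S[1]$ have finite length. Leaving $U_\A$ through a point where only $Z(S)$ has become real, we enter the cell of $\mu^+_S\A$ if $Z(S)<0$, and that of $\mu^-_S\A$ if $Z(S)>0$ (\cite[Lemma 5.5]{B2}, \cite[\S2.5]{Wo}).
\end{itemize}

The next lemma is also well known.

\begin{lemma}\label{easy}
\begin{itemize}
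\item[(a)] The heart is constant along a path on which $\Im Z$ is constant.
\item[(b)] The autoequivalences fixing $\sigma$ act on $\Gamma$ through a finite group.
\item[(c)] If $E$ is semistable at $\sigma$ but not at points $\sigma_j\to\sigma$, then $E$ is an extension of two nonzero $\sigma$-semistable objects of its own phase.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take two points with the same $\Im Z$ whose slicings $\cP_0,\cP_1$ are less than $\frac12$ apart. For $E\in\cP_0(>0)$ take the triangle $E'\to E\to F$ with $E'\in\cP_1(>0)$ and $F\in\cP_1(-\frac12,0]$. Then $\Im Z(F)\leq0$. But $F$ is an extension of $E'[1]$ by $E$, so $F\in\cP_0(0,\frac12)$. Hence $F=0$. By symmetry $\cP_0(>0)=\cP_1(>0)$.

(b) They permute the finitely many classes of semistable objects of mass at most $M$, and these generate $\Gamma$ when $M$ is large.

(c) Let $A_j\to E\to B_j$ be the first step of the Harder--Narasimhan filtration at $\sigma_j$. By (S1), the $\sigma$-semistable factors of $A_j$ and $B_j$ have bounded mass, and phases tending to that of $E$. They have finitely many classes, so for large $j$ these phases equal that of $E$.
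\end{proof}

\subsection{Extension in codimension two}

\begin{thm}\label{hartogs}
Let $M$ be a complex manifold and $N\subset M$ a closed complex submanifold of codimension at least two. Then every holomorphic map $f\colon M\setminus N\to\Stab(\D)$ extends holomorphically to $M$.
\end{thm}

\begin{proof}
Work in a chart centred at $0\in N$. The central charge $Z_w$ of $f(w)$ extends over $N$ by the classical theorem. Choose a closed ball $\Delta=\{|w|\leq1\}$ of complex dimension two meeting $N$ only at $0$, and a support constant $C$ valid on $\partial\Delta$. We claim that $C$ is valid on $\Delta\setminus\{0\}$.

Fix $\rho>0$, and let $\mu>0$ be a lower bound for masses on $\{\rho\leq|w|\leq1\}$. Call $(w,E)$ \emph{bad} if $\rho<|w|\leq1$, the object $E$ is semistable at $f(w)$, and $\|E\|>C|Z_w(E)|$. If there are bad pairs, choose one for which $|Z_w(E)|$ exceeds the infimum by less than $\mu$. Let $\Lambda$ be the component containing $w$ of
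\[\{w'\in\Delta:\ |w'|>\rho,\ Z_{w'}(E)=Z_w(E)\}.\]
The function $|w'|$ attains a maximum on $\Lambda$. A level set of a holomorphic function of two variables has no isolated points, so by the maximum principle this happens on $\partial\Delta$. There $E$ is not semistable, by the choice of $C$.

Since $\Lambda$ is connected, Lemma \ref{easy}(c) applies at some $w'\in\Lambda$. There $E$ is an extension of semistable objects $E_1,E_2$ with
\[|Z_{w'}(E_1)|+|Z_{w'}(E_2)|=|Z_w(E)|,\qquad \|E_1\|+\|E_2\|\geq\|E\|.\]
So one of the pairs $(w',E_i)$ is bad, with mass at most $|Z_w(E)|-\mu$. This contradiction proves the claim.

Now take a ball $M'$ about $0$ on which $Z$ varies by less than $1/C$, and a point $w\neq0$ of $M'\cap\Delta$. Composing $Z$ with the section through $f(w)$ given by (S2) yields a holomorphic map on $M'$. It agrees with $f$ at $w$, and hence on the connected set $M'\setminus N$.
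\end{proof}

\section{Triangulations and hearts}\label{cat}

We return to the category of a surface. The purpose of this section is to match up the cells on the two sides, together with their symmetries.

\subsection{Recovering a triangulation from its quiver}

In \cite{BS} the existence part of the following lemma is deduced from the block decompositions of \cite{FST} and a classification due to Gu. We give a direct argument. By an isomorphism of quivers we mean a bijection of vertices preserving the numbers $n_{ef}$.

\begin{lemma}\label{rigid}
Every isomorphism $Q(\tau)\cong Q(\tau')$ is induced by a unique element of $G$.
\end{lemma}

\begin{proof}
By flipping both sides we may choose $\tau$ freely. By changing signs we may assume that $\tau=(T,1)$ and $\tau'=(T',1)$. Call a triangulation \emph{good} if all punctures have valency at least three.

\emph{Step 1: reduction to the case where $T$ and $T'$ are good.} We may assume $\bP\neq\varnothing$. An \emph{ear} is a triangle with two boundary sides. Suppose a triangulation has $\nu$ triangles, $c$ boundary segments and $\eta$ ears. We claim that its quiver has at most $3\nu-2c+\eta$ arrows, with equality exactly when it is good.

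Label the sides of each triangle which is not self-folded by $0$ for a boundary segment, $2$ for the loop of a self-folded triangle, and $1$ otherwise. The table compares the arrows it contributes with its share of $3\nu-2c+\eta$, counting in the adjacent self-folded triangles.
\[\begin{array}{c|ccccccc}
\text{sides}&111&011&001&112&122&012&022\\\hline
\text{arrows}&3&1&0&5&8&2&4\\
\text{share}&3&1&0&6&9&4&7
\end{array}\]
No other type occurs on an amenable surface, and each puncture of valency two cancels two arrows. This proves the claim. Since $\nu$ and $c$ depend only on the surface, if $T$ is good and has as many ears as possible then $T'$ is good too.

To find such a $T$, cut off as many ears as possible, which replaces the number $c_i$ of points on each boundary component by $\lceil c_i/2\rceil$. We need a good triangulation of what remains. Goodness is preserved by adding a puncture inside a triangle and joining it to the three corners. As starting points we have the unpunctured bordered surfaces other than the monogon and digon, the once-punctured closed surfaces of positive genus, and the tetrahedron. Slitting an edge of the tetrahedron gives the twice-punctured digon, and gluing two sides of a triangle into the slit gives the thrice-punctured monogon. This covers all amenable $(\bS,\bM)$ except two.

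For the once-punctured triangle, let $T$ join the puncture to the three corners. Its quiver has three arrows and all the others have two, so $T'$ is good.

For the twice-punctured monogon, let $T$ have two loops based on the boundary. Its quiver has two sources and two sinks, and its four automorphisms come from changes of sign. In a triangulation not of this form, the triangle on the boundary has a puncture as its third vertex. The rest is a once-punctured digon, which contributes a path of length two to the quiver. So $T'$ has the same form as $T$, and existence holds for this surface.

\emph{Step 2: existence when $T$ and $T'$ are good.} Identify their arcs using the isomorphism. Suppose that arcs $e_1\to e_2\to e_3\to e_1$ bound a triangle of $T'$ but not of $T$. Then in $T$ these arrows come from three different triangles. Consecutive arrows from different triangles turn about the same vertex, so they surround a puncture of valency three.

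Let $a_i$ be the third side of the triangle of $T$ containing $e_i\to e_{i+1}$. Those $a_i$ which are arcs are distinct, since no $2$-cycles occur. The other arrows at $e_i$ are $a_i\to e_i\to a_{i-1}$, omitting any which involve a boundary segment. So the second triangle of $T'$ at $e_i$ has sides $a_i,e_i,a_{i-1}$, with boundary segments in the omitted places. These three triangles and the central one make up all of $T'$. According as $0,1,2$ or $3$ of the $a_i$ are arcs, the surface is an unpunctured hexagon, a once-punctured square, a twice-punctured digon or a four-punctured sphere. The first has no puncture and the others are not amenable.

By symmetry, $T$ and $T'$ have the same oriented triangles bounded by three arcs. No two of these have the same sides, because no amenable surface consists of just two triangles. The remaining arrows give the triangles with one boundary side, and the remaining sides of arcs lie in ears. So $T$ and $T'$ are glued from the same triangles in the same way, and differ by a mapping class.

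\emph{Step 3: uniqueness.} Choose $T$ without self-folded triangles, and suppose $g\in G$ fixes each arc of $\tau$. If $g$ moved a triangle, that triangle and its image would share all their arcs, and so would form the whole surface. Hence $g$ preserves each triangle and each of its sides. Its mapping class is then trivial, and so is its change of signs.
\end{proof}

\subsection{Matchings}

We need two results about the categories $\D(\tau)$. Firstly, flips of tagged triangulations induce mutations of the quivers with potential, up to right-equivalence \cite[Theorem 8.1]{LF4}. Secondly, a mutation at $e$ induces two equivalences which carry the new standard heart to the two tilts of the old one at $S_e$ \cite[Theorem 3.2, Corollary 5.5]{KY}. The new simple objects indexed by $e$ and $f\neq e$ acquire the classes $-[S_e]$ and
\begin{equation}\label{tilt}
[S_f]+n_{ef}[S_e]\ \text{ in }\mu^+_{S_e}\A,\qquad [S_f]+n_{fe}[S_e]\ \text{ in }\mu^-_{S_e}\A.
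\end{equation}

Put $Y=\Stab_\triangle(\D)$. A heart is \emph{reachable} if it is obtained from the standard heart by tilts at simple objects. By (S3) its cell lies in $Y$. Let $H$ be the group of autoequivalences preserving the set of reachable hearts, modulo those acting trivially on $Y$. We will see at the end that $H=\mathcal Aut_\triangle(\D)$.

\begin{defn}
A \emph{matching} $m=(\tau,\A)$ consists of a tagged triangulation, a reachable heart, and a bijection $e\mapsto S_e$ from the arcs of $\tau$ to the simple objects of $\A$, such that $\dim\Ext^1(S_e,S_f)=n_{ef}$.
\end{defn}

A matching can be flipped at any arc, tilting the heart in either direction. So every $\tau$ and every reachable $\A$ occur in matchings. The group $G\times H$ acts on matchings, commuting with flips.

\begin{prop}\label{match}
\begin{itemize}
\item[(a)] $G$ acts simply transitively on the matchings with given $\A$.
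\item[(b)] $H$ acts simply transitively on the matchings with given $\tau$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is Lemma \ref{rigid}. An autoequivalence fixing a matching fixes $U_\A$ pointwise, and hence all of $Y$. So the action in (b) is free. For transitivity it suffices to show that every matching is induced by an equivalence $\D(\tau)\to\D$. This property is preserved by flips, so it holds for some matching with any given heart. It is clearly preserved by mapping classes. By (a), it remains to treat changes of sign, and we may assume that there are no self-folded triangles.

In this case $W(\tau)$ is the reduced part of the potential
\[\sum_{\Delta}W_\Delta+\sum_{p\in\bP}y_pW_p\]
on the quiver before cancellation. Here $W_\Delta$ is the $3$-cycle in a triangle bounded by arcs, $W_p$ is the cycle around $p$, and the signing enters only through the nonzero scalars $y_p$.

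By rescaling the arrows at two corners of a triangle by inverse factors, we can move a factor of $y_p$ to a neighbouring marked point. The factor disappears if that point is on the boundary. So the $y_p$ are irrelevant unless $\bS$ is closed, and then only their product matters. In the closed case, multiply one arrow in each of the $\nu$ triangles by a scalar $a$, and divide the potential by $a$. Neither operation changes the Ginzburg algebra up to isomorphism. The product of the $y_p$ is multiplied by $a^{\nu-|\bP|}$. Since $\nu-|\bP|=4g(\bS)-4+|\bP|>0$, this factor is arbitrary.
\end{proof}

\section{Comparing rotated cells}\label{compare}

A matching $m=(\tau,\A)$ gives a biholomorphism
\[\kappa_m\colon U_\tau\to U_\A,\qquad Z(S_e)=z_e.\]
To glue these maps we work in the space of germs of local biholomorphisms from $X$ to $Y$. With the sheaf topology this space is Hausdorff, and its source and target maps are local homeomorphisms. The groups $G$ and $H$ act on it by composition, and $\R$ acts by conjugation.

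\begin{prop}\label{rotate}
Let $\kappa$ be the germ of some $\kappa_m$ at $x\in U_\tau$, and suppose that $t\cdot x\in U_{\tau'}$. Then $t\cdot\kappa$ is the germ of some $\kappa_{m'}$ at $t\cdot x$.
\end{prop}

\begin{proof}
By Proposition \ref{match}(b) it is enough to find one pair $m,m'$ related in this way. In particular the statement is symmetric in $x$ and $t\cdot x$. Subdividing the orbit at cellular points, we may assume $0<t<1$. Let $\lambda$ be as in Proposition \ref{shear}.

Fix $m'=(\tau',\A')$, with simple objects $S'_f$, and define $\theta\colon\Gamma\to\R$ by $\theta(S_f')=\Im z^{\tau'}_f(t\cdot x)$. Consider
\[V=\{\sigma\in Y:\ t\cdot\sigma\in U_{\A'},\ \lambda\circ Z=\theta\}.\]
It maps homeomorphically onto the whole affine space $\{Z:\lambda\circ Z=\theta\}$, on which $\Im Z$ is a global coordinate. Call a reachable heart $\A$ \emph{visible} if $U_\A$ meets $V$. In that case, by (S2), $V$ contains the entire convex slice $\{\sigma\in U_\A:\lambda\circ Z=\theta\}$.

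The heart $\A'$ is visible: take the point of $V$ with all $\Im Z(S_f')=1$. Suppose that $\A$ is visible and $S\in\A$ is simple. Inside $V$ we can leave $U_\A$ through a point where only $Z(S)$ is real. There $S$ is semistable, so
\[\theta(S)=-\sin(\pi t)\,Z(S)\neq0.\]
By (S3), the tilt $\mu_S^\pm\A$ whose sign is that of $\theta(S)$ is visible. By \eqref{tilt}, the values of $\theta$ on the simple objects change by the rule \eqref{trop}.

Follow a sequence of flips from $\tau'$ to $\tau$, always choosing this tilt. We reach a matching $m=(\tau,\A)$ with $\A$ visible, and Proposition \ref{shear} gives $\theta(S_e)=\lambda(z^\tau_e(x))$. Hence $\kappa_m(x)\in V$. In other words, $t\cdot\kappa_m(x)$ and $\kappa_{m'}(t\cdot x)$ both lie in $U_{\A'}$, and their central charges have the same imaginary part.

The finitely many signs used above do not change when $x$ is perturbed, so the same holds near $x$, with the same $m$. The difference of the two central charges is then holomorphic and real, hence constant. Small rotations multiply it by a phase, so it is zero.
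\end{proof}

Let $\cW^\circ$ be the set of all rotations of germs of the maps $\kappa_m$. It is open and invariant under $G\times H\times\R$. Its set of sources is $X^\circ$. Let $Y^\circ\subset Y$ be its set of targets.

\begin{cor}\label{bundle}
The map $\cW^\circ\to X^\circ$ is a principal $H$-bundle, and $\cW^\circ\to Y^\circ$ is a principal $G$-bundle.
\end{cor}

\begin{proof}
Both maps are local homeomorphisms, so we need only check that the actions on fibres are simply transitive. Given two germs in a fibre, rotate so that both sources are cellular. By Proposition \ref{rotate} they become germs of maps $\kappa_m$, with the same $\tau$ in the first case and the same $\A$ in the second. A germ of $\kappa_m$ determines $m$, so Proposition \ref{match} applies.
\end{proof}

\section{Proof of the theorem}\label{finish}

It remains to determine $Y^\circ$, and to extend Corollary \ref{bundle} over the missing points.

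\subsection{The image}

Take $y\in Y^\circ$ and a germ $\kappa\in\cW^\circ$ with target $y$. By \eqref{res} and \eqref{twin} there are classes $\beta_p\in\Gamma$ with $s_p\circ\kappa^{-1}=Z(\beta_p)$ near $y$. They are linearly independent because $(s_p)$ is a submersion. Since $G$ permutes the $s_p$ up to sign, their span $\Gamma_y$ depends only on $y$, and it is locally constant.

\begin{prop}\label{onto}
Let $\sigma=(Z,\cP)$ lie in the closure of $Y^\circ$. Then either $\sigma\in Y^\circ$, or $\bS$ is closed and $Z$ vanishes on $\Gamma_y$ for some $y\in Y^\circ$.
\end{prop}

\begin{proof}
Rotating $\sigma$, we may assume that for all $\alpha\in\Gamma$
\begin{equation}\label{gen}
\Im Z(\alpha)=0\implies Z(\alpha)=0.
\end{equation}
Choose a neighbourhood $B$ of $\sigma$ on which $(\Re Z,\Im Z)$ is a homeomorphism onto a product of convex sets. It contains the target $\sigma_1$ of a germ in $\cW^\circ$. After a small rotation of this germ, Proposition \ref{rotate} shows that it extends to an isomorphism of \emph{vertical cells}
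\[\kappa\colon(-\tfrac12)\cdot U_\tau\to(-\tfrac12)\cdot U_\A.\]
The inequalities defining a vertical cell involve only real parts. So by (S2) its image contains the point $\sigma'\in B$ whose central charge $Z'$ has the real part of $\sigma_1$ and the imaginary part of $\sigma$. Write $\sigma'=\kappa(x')$.

If $x'$ has no attracting pole, then $\bS$ is closed and $\Im Z(\beta_p)=\Im s_p(x')=0$ for all $p$. By \eqref{gen}, $Z$ vanishes on $\Gamma_{\sigma'}$. Assume from now on that $x'$ has an attracting pole.

By Lemma \ref{easy}(a), $\sigma$ and $\sigma'$ have the same heart. We will show that $x'$ is cellular. Then $\sigma'$ lies in the cell of a reachable heart by Proposition \ref{rotate}, and so does $\sigma$, since it has the same heart and the same $\Im Z$.

\emph{Step 1: each component $\delta$ of $\partial\Sigma_+$ bounds a half-infinite cylinder.} Let $\ell$ be the length of $\delta$. For $u\in\bH$, cut $x'$ along $\delta$ and insert a horizontal cylinder of circumference $\ell$, so that points previously identified are joined by segments of period $u$. The angles along $\delta$ are $\pi$ and $2\pi$, so the zeroes stay simple. We obtain a continuous family $x_u\in X^\circ$, in which $x_{u+\ell}$ differs from $x_u$ by a Dehn twist. The period of a path changes by an integer multiple of $u$.

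For $u=ih$ the operation only lengthens vertical leaves. So $x_{ih}$ lies in the vertical cell of $x'$, and $\kappa(x_{ih})$ has central charge $Z'+ihv$ for some fixed $v\colon\Gamma\to\R$. Lifting the family through the covering $\cW^\circ\to X^\circ$ gives stability conditions $\sigma_u$ with $\sigma_{ih}=\kappa(x_{ih})$. Locally their central charges are rational combinations of periods, so they are affine in $u$, and equal $Z'+uv$.

Choose $h>0$ small, and outside a countable set, so that $\Im Z(\alpha)+hv(\alpha)=0$ implies $v(\alpha)=0$ for $\alpha\in\Gamma$. Then $\tilde Z=Z+ihv$ also satisfies \eqref{gen}. Let $\tilde\sigma\in B$ have central charge $\tilde Z$. By Lemma \ref{easy}(a), $\tilde\sigma$ and all $\sigma_{ih+r}$ with $r\in\R$ have the same heart.

For $j\in\Z$, Corollary \ref{bundle} gives $\Phi_j\in H$ with $\Phi_j(\sigma_{ih})=\sigma_{ih+j\ell}$. It preserves this heart and $\Im\tilde Z$. Applying \eqref{gen} to the classes $\Phi_j(\alpha)-\alpha$ shows that it preserves $\tilde Z$, so it fixes $\tilde\sigma$. By Lemma \ref{easy}(b) the central charges $Z'+(ih+j\ell)v$ form a finite set. Hence $v=0$.

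It follows that $x_{ih}=x'$ for every $h>0$, since these points have the same coordinates in the vertical cell. But $x'$ has only finitely many horizontal cylinders of finite height. So for large $h$ the inserted cylinder is part of a half-infinite one, which means that $\delta$ bounds a half-infinite cylinder.

\emph{Step 2: $x'$ is cellular.} Let $\gamma$ be a saddle trajectory of $x'$. Since $\Sigma_+\neq\varnothing$, Step 1 shows that each side of $\gamma$ adjoins a strip, a half-plane or a half-infinite cylinder. Choose a small $t>0$ such that $t\cdot x'$ has no saddle trajectories.

A line at angle $\pi t$ through an interior point of $\gamma$ tends to a pole at both ends, without meeting a finite critical point. This is clear on a side where it enters a half-plane or cylinder. In a strip it runs close to the boundary for a long distance, and so follows a separating trajectory, and (T2) applies. Therefore $\gamma$ crosses a single strip of $t\cdot x'$, joining the critical points on its two sides. Let $e$ be the corresponding arc.

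Suppose $e$ is not a radius. Then by Proposition \ref{rotate} the period of $\gamma$ is $\pm Z'(S_e)$, for a simple object $S_e$ in the heart of $t\cdot\sigma'$. This object is $\sigma'$-stable and has real central charge. A shift of it is a nonzero object in the heart of $\sigma$ with $\Im Z=0$, and hence with $Z=0$ by \eqref{gen}. That is impossible.

So $e$ is a radius. Then $\gamma$ is closed, and cuts off from its strip a half-infinite cylinder around the enclosed puncture, as required.
\end{proof}

\begin{cor}\label{image}
If $\bS$ has boundary then $Y^\circ=Y$. If $\bS$ is closed then $Y\setminus Y^\circ$ is a closed complex submanifold of codimension $|\bM|$.
\end{cor}

\begin{proof}
In the first case $Y^\circ$ is open, closed and nonempty. In the second, let $Y_*\subset Y$ be the set where $Z$ is injective on $\Gamma$. In each convex chart it is the complement of countably many complex hyperplanes, so it is dense and connected. It meets $Y^\circ$, and by Proposition \ref{onto} it misses the boundary of $Y^\circ$. Hence $Y_*\subset Y^\circ$, and $Y^\circ$ is dense and connected.

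It follows that $\Gamma_y$ is a constant subgroup $\Gamma_0$, of rank $|\bM|$. By Proposition \ref{onto}, $Z$ vanishes on $\Gamma_0$ at every point outside $Y^\circ$. It does not do so at a point of $Y^\circ$, since some $s_p$ is nonzero there.
\end{proof}

\subsection{Completion of the proof}

Suppose first that $\bS$ is closed. Then $X$ is Stein. Indeed, Teichm\"uller space is Stein \cite{BE}, and so is the total space of the vector bundle over it with fibres $H^0(\Sigma,\omega_\Sigma^{2}(2\bP))$. Sections with a multiple zero form a hypersurface, whose complement is again Stein. Choosing the $s_p$ realises $X$ as a closed submanifold of the product of this complement with $\C^{\bP}$. A Stein manifold embeds as a closed submanifold of an affine space, so holomorphic maps into $X$ extend across submanifolds of codimension at least two.

The complements of $X^\circ$ and $Y^\circ$ have codimension $|\bM|\geq2$. So each $x\in X$ lies in a ball whose intersection with $X^\circ$ is simply connected. By Corollary \ref{bundle} there is a map $\kappa$ from this intersection to $Y$ whose germs lie in $\cW^\circ$. By Theorem \ref{hartogs} it extends over the ball. In the same way, near each $\sigma\in Y$ there is a holomorphic map $J$ to $X$ whose germs at points of $Y^\circ$ are inverses of elements of $\cW^\circ$.

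Given $x$ and $\kappa$, take $\sigma=\kappa(x)$. After composing $J$ with an element of $G$, we have $J\circ\kappa=\mathrm{id}$ near some point of $X^\circ$ close to $x$, and hence near $x$. So $\kappa$ is a local biholomorphism at $x$. Exchanging the roles of the two sides shows that each $J$ is a local biholomorphism too.

Let $\cW$ be the set of germs of local biholomorphisms having a representative whose germs lie in $\cW^\circ$ on a dense open set. We have just shown that $\cW$ maps onto both $X$ and $Y$. Two elements with the same source differ by a unique element of $H$: this holds at a nearby general point by Corollary \ref{bundle}, and then on a whole ball by the identity theorem. Likewise two elements with the same target differ by a unique element of $G$.

If $\bS$ has boundary, simply put $\cW=\cW^\circ$. In both cases $\cW$ is a principal $H$-bundle over $X$ and a principal $G$-bundle over $Y$, and the two actions commute. So there are isomorphisms of complex orbifolds
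\[X/G\;\cong\;\cW/(G\times H)\;\cong\;Y/H.\]

Finally we identify $H$. The cells of reachable hearts are dense in $Y^\circ$ by Proposition \ref{rotate}, and hence in $Y$. If an autoequivalence $\Phi$ preserves $Y$ and $\A$ is reachable, then the open set $U_{\Phi(\A)}$ meets one of these cells. So $\Phi(\A)$ is reachable. Thus $H=\mathcal Aut_\triangle(\D)$, and Theorem \ref{main} is proved.\qed

\subsection{The exceptional surfaces}\label{exceptional}

Six small bordered surfaces are set aside in \cite[Theorem 1.3]{BS}, and given modified statements. For these only the bookkeeping in Proposition \ref{match} changes.

For the unpunctured triangle, $X$ and $Y$ are points. For the square and the annulus with two marked points, existence in Lemma \ref{rigid} holds as before. Uniqueness fails only through the involution exchanging the two triangles. This fixes every arc, so it acts trivially on the cells, and hence on $X$. The proof goes through with $G$ replaced by $G/\Z_2$.

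For the once-punctured digon and square and the twice-punctured digon, the modified statement is formulated using an identification, supplied by cluster theory, of tagged triangulations with reachable hearts modulo spherical twists. Given that identification, keep only the $G$-translates of the matchings it provides, and let $H$ be the subgroup preserving this set. Transitivity in Proposition \ref{match}(a) now holds by definition. Freeness follows from Step 3 of Lemma \ref{rigid}, or by inspection for the once-punctured digon. The argument then gives $X/G\cong Y/H$ for this subgroup.

The once-punctured monogon has to be excluded. There $G=\Z_2$ fixes the differential with a simple pole, whereas $\D$ is generated by one spherical object and $H\cong\Z$ acts freely on $Y$.

\end{document}
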